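\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}
\newcommand{\bT}{\mathbf T}\newcommand{\bM}{\mathbf M}
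\newcommand{\bD}{\mathbf D}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Instability of ion-acoustic shock waves\\ for the Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the one-dimensional Navier-Stokes-Poisson system for ions are expected to
approach viscous versions of the waves of the quasineutral Euler equations, and such waves are
known to be stable when they are weak. We show that stability fails for strong shocks, in
the standard isothermal model with constant viscosity and Boltzmann electrons. For a
family of Lax shocks with low ion temperature and high Mach number, a viscous profile exists,
but every profile is spectrally and nonlinearly unstable once the viscosity is small. The
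growth rate stays bounded away from zero as the viscosity vanishes. Spectral instability also
holds for the heat-conducting system with adiabatic exponent close to one. The proof shows
that stability would force an averaged Floquet exponent of the wave train behind the shock
to be holomorphic in the right half-plane, and then exhibits a loop in that half-plane along
which this function is not single-valued.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
In Lagrangian coordinates, the ions of a collisional plasma obey the Navier-Stokes-Poisson
(NSP) system
\begin{equation}\label{full}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x-\frac{\phi_x}{v},\\
&\frac{R}{\gamma-1}\theta_t+pu_x=\mu\frac{u_x^2}{v}+\kappa\Big(\frac{\theta_x}{v}\Big)_x,\\
&-\Big(\frac{\phi_x}{v}\Big)_x=1-ve^{\phi},
\end{aligned}\right.\qquad x\in\R .
\end{equation}
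Here $v,u,\theta$ are the specific volume, velocity and temperature, $p=R\theta/v$ is the
pressure, and $\phi$ is the electric potential. The coefficients $\mu,\kappa,R>0$ and
$\gamma>1$ are constant. The electron density is $e^\phi$, and the Debye length and the electron
temperature are normalized to one. Up to the sign of $\phi$, this is the system of
Liu-Yin-Zhu \cite{LYZ} with the classical Boltzmann relation, posed on the whole line. Its
isothermal version is
\begin{equation}\label{iso}
v_t-u_x=0,\qquad
u_t+\Big(\frac Tv\Big)_x=\mu\Big(\frac{u_x}{v}\Big)_x-\frac{\phi_x}{v},\qquad
-\Big(\frac{\phi_x}{v}\Big)_x=1-ve^{\phi},
\end{equation}
where $T>0$ is the ratio of the ion temperature to the electron temperature.

The large time behavior of these systems has been studied under one guiding principle: each
wave of the quasineutral Euler equations has a stable viscous counterpart. We ask whether
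this remains true without a restriction on the strength of the wave.

\subsection{Quasineutral Euler equations and shock waves}
The quasineutral Euler equations associated with \eqref{iso} are
\[
v_t-u_x=0,\qquad u_t+\big((T+1)/v\big)_x=0,\qquad \phi=-\ln v .
\]
Their pressure is decreasing and convex. For $0<s<\sqrt{T+1}$ they have the Lax shock of
speed $s$ with end states
\begin{equation}\label{shock}
(v_-,u_-)=(1,0),\qquad v_+=(T+1)/s^2,\qquad u_+=-s(v_+-1).
\end{equation}
Its Mach number is $\sqrt{v_+}$. A \emph{profile} is a smooth traveling wave of
\eqref{iso} of speed $s$, with $v>0$, that joins these quasineutral states. An
\emph{eigenvalue} of a profile is a number $\si$ for which the linearized system, in the frame
of the wave, has a nonzero solution $e^{\si t}w(x)$ with $w\in H^2$.

It is convenient to put
\[
a=\sqrt T/s,\qquad \beta=s^2,\qquad \eps=\mu/s^2,
\]
and to replace $(x,u,\phi)$ by $(sx,su,\beta\phi)$. With $E=\phi_x/v$, $n=e^{\beta\phi}$ and
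$q=(n-1)/\beta-E^2/2$, system \eqref{iso} becomes
\begin{equation}\label{scaled}
v_t=u_x,\quad u_t+\Big(\frac{a^2}v+q\Big)_x=\eps\Big(\frac{u_x}v\Big)_x,\quad
q_x=E,\quad E_x=vn-1,\quad n=1+\beta\Big(q+\frac{E^2}2\Big).
\end{equation}
The shock now has speed one, and $v_+=a^2+1/\beta$. A profile has velocity $U=1-V$ and solves
\begin{equation}\label{prof}
\eps V'/V=q_0(V)-q,\qquad q'=E,\qquad E'=Vn-1,\qquad q_0(V):=1+a^2-V-a^2/V .
\end{equation}
It joins $Y_-=(1,0,0)$ to $Y_+=(v_+,q_0(v_+),0)$. Along solutions of \eqref{prof},
\begin{equation}\label{lyap}
\CH:=\frac1\beta\Big[n\exp\Big(\beta\int_1^Vq_0-\beta qV\Big)-1\Big]
\qquad\text{satisfies}\qquad \CH'=\eps(1+\beta\CH)\frac{V'^2}{V}.
\end{equation}

Let $g=-q_0'(V)=1-a^2/V^2$. For $\eps=0$ we have $q=q_0(V)$ and
\begin{equation}\label{inv}
gV'=-E,\qquad E'=Vn-1 .
\end{equation}
This system conserves $\CH=\frac12e^{\beta W(V)}E^2+\CU(V)$, where $W(1)=\CU(1)=0$ and
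\begin{equation}\label{pot}
\frac{dW}{dV}=Vg,\qquad \frac{d\,\CU}{dV}=g\,e^{\beta W}(V-1)\big(1-\beta(V-a^2)\big).
\end{equation}
Thus $\CU$ has local maxima at $a$ and $v_+$, and a local minimum at $1$. We always take $a$
and $\beta$ small. Then $h_*:=\CU(a)$ is close to $1/2$, and $h_*<\CU(v_+)$. For $0<h<h_*$,
the level $\CH=h$ contains one periodic orbit in $a<V<v_+$. We denote its period by $\ell(h)$
and set
\[
r(h)=(1+\beta h)\int_0^{\ell(h)}\frac{V'^2}{V}\,dx .
\]
As $h\to h_*$, these orbits approach a wave with corners at $V=a$. For small $\eps$, a profile
drifts through this family, and $\CH$ gains about $\eps r(h)$ per period; see Lemma
\ref{lem.prof}.

\subsection{Main results}

\begin{theorem}\label{thm1}
There is $a_0>0$ with the following property. For each $a\in(0,a_0)$ there is $s_0>0$ such
that, if $0<s<s_0$ and $T=a^2s^2$, then there are $\mu_0,\eta>0$ for which the following
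statements hold whenever $0<\mu<\mu_0$.
\begin{itemize}
\item[(i)] The Lax shock \eqref{shock} has a profile, and every profile has an eigenvalue with
$\re\si>\eta$.
\item[(ii)] Every profile $(V,U)$ is orbitally unstable. More precisely, for each $N\ge1$
there is a solution of \eqref{iso} on $-\infty<t\le0$ such that
\[
\big\|(v,u)(\cdot+st,t)-(V,U)\big\|_{H^N}\le Ce^{\eta t},\qquad
\inf_{y\in\R}\|v(\cdot,0)-V(\cdot+y)\|_{L^\infty}>0 .
\]
\end{itemize}
\end{theorem}

By (ii), arbitrarily small smooth perturbations leave a fixed neighborhood of the set of
translates of the profile. The next result concerns \eqref{full} with $(\gamma-1)\kappa/R$
fixed.

\begin{theorem}\label{thm2}
Let $T,s,\mu$ be as in Theorem \ref{thm1}, and let $\hat\kappa>0$. For $\gamma-1>0$ small and
$\kappa=\hat\kappa R/(\gamma-1)$, consider the quasineutral Lax shock of \eqref{full} that has
speed $s$, left state $(v,u,\theta)=(1,0,T/R)$, and right state near $(v_+,u_+,T/R)$. This shock
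has a profile with $v,\theta>0$, and every such profile has an eigenvalue with $\re\si>\eta$.
\end{theorem}

The thresholds $a_0,s_0,\mu_0$ are not explicit, and we do not determine the state that replaces
the unstable profile. By scaling, a small viscosity in these statements is equivalent to a large
Debye length.

Let us review earlier work. Duan-Liu \cite{DL} proved the stability of rarefaction
waves for \eqref{iso}. Liu-Yin-Zhu \cite{LYZ} proved that of weak contact waves for
the heat-conducting system with a free boundary. Duan-Liu-Zhang \cite{DLZ} constructed weak
shock profiles of \eqref{iso} and showed that they are stable under perturbations of zero mass.
Kang-Kwon-Shim \cite{KKS} removed the mass condition, and Shim treated composite waves
\cite{Sh1} and the spectral problem \cite{Sh2}. For \eqref{full}, weak shocks were recently shown
to be stable by Duan-Li \cite{DLi} and Li-Yuan \cite{LY}, and weak
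rarefaction-contact-shock patterns by Bian-Shi-Xie \cite{BSX}. Theorems \ref{thm1} and
\ref{thm2} show that the smallness of the shock in these theories cannot be removed in general.
We know of no earlier one-dimensional instability result for NSP shock profiles.

The instability is caused by the electric field. For the isentropic Navier-Stokes equations, shocks of every
amplitude are stable under small perturbations of zero mass \cite{MW,VY}. For the KdV-Burgers
equation, which approximates weak NSP shocks \cite{DLZ}, stability is known also for a range of
oscillatory profiles \cite{CEKS}. Pego-Smereka-Weinstein \cite{PSW} found unstable profiles
of KdV-Burgers equations with high power nonlinearities, in connection with unstable solitary
waves. No solitary wave enters our argument. Traveling waves of the inviscid isothermal
model were studied in \cite{CDMS}.

The mechanism can be described informally as follows. The wave train behind the shock has length of order
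$1/\eps$, and its first waves almost have corners. Short waves carry negative energy in the
frame of the shock and are absorbed at these corners. This feeds the long waves. At
the frequency where the long waves have zero group velocity, they cannot escape, and so they grow.
This is an absolute instability located at the end of a slowly varying medium, of the kind described
formally in \cite{MHC}; see \cite{SS} for absolute spectra on long intervals.

The main difficulty is that the linearized operator is far from normal, so that approximate
eigenfunctions prove nothing. We therefore argue by contradiction. If there were no unstable
eigenvalue, the logarithm of a Fredholm determinant, multiplied by $\eps$, would form a normal
family. Its limit can be computed for large $\re\si$ by averaging. This use of potential theory
has a precedent in the theory of Toeplitz matrices \cite{Hi}. The limit is an integral of
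Floquet exponents over $h$, and we continue it analytically by moving $h$ into the complex plane.

The paper is organized as follows. Section 2 gives the estimates that are uniform in the
viscosity and reduces the problem to the averaged exponent. Section 3 shows that this exponent is
not holomorphic. The theorems are proved in Section 4. Two lemmas on the profile and on the
periodic orbits are proved in the Appendix.

\medskip\noindent{\it Notations.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner
product of $L^2$, and $f_-=\max(-f,0)$ for real functions $f$. Primes on functions of $x$ denote
$\pa_x$. The letters $c,C$ denote positive constants that do not depend on $\eps$, except in
Section 4, where $\eps$ is fixed.

\section{The a priori estimates}

In this section $a$ and $\beta$ are fixed. Consider a perturbation
$e^{\si t}(\Phi',\si\Phi-\Phi',Q)$ of $(v,u,q)$ in the moving frame. The linearized momentum
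equation is
\[
(\si-\pa_x)^2\Phi+(Q-a^2\Phi'/V^2)'=\eps(\si-\pa_x)(\Phi'/V)'.
\]
We integrate it once and set $J=Q'/n-\Phi$. Since $n'=\beta nVE$, we obtain
\begin{align}
&\eps(\Phi'/V)'+(g-\eps\si/V)\Phi'-2\si\Phi=-(\si Z+Q),\label{e1}\\
&Z'=\si\Phi,\qquad Q'=n(J+\Phi),\qquad J'=\beta VQ/n .\label{e2}
\end{align}
A nonzero $L^2$ solution with $\re\si>0$ gives an eigenfunction.

We also consider \eqref{e1}--\eqref{e2} with $\eps=0$ on the periodic orbit of level $h$. Step 2
below shows that there is $C_1\geq1$, depending only on $a$, such that for $\re\si>C_1$ this system has
exactly one Floquet exponent $z(\si,h)$ with negative real part. Define
\begin{equation}\label{defF}
\CF(\si)=\int_{h_0}^{h_*}\pa_\si z(\si,h)\,\frac{\ell(h)}{r(h)}\,dh .
\end{equation}

\begin{proposition}\label{prop1}
There is $C_*>C_1+1$ with the following property. For every $\eta\in(0,1)$ there is
$h_0\in(0,1/4)$ such that, if along some sequence $\eps\to0$ there are profiles without
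eigenvalues in
\[
\Omega=\{\eta<\re\si<C_*+1,\ |\im\si|<2\},
\]
then $\CF$ extends holomorphically to $\Omega$.
\end{proposition}

\begin{proof}
We study \eqref{e1}--\eqref{e2} for general Lipschitz pairs $(V,n)$ with
$C^{-1}\le V,n\le C$ and $|\eps V'|+|n'|\le C$, still with $g=1-a^2/V^2$. By Lemma
\ref{lem.prof}, profiles are such pairs. The parameter $\si$ ranges over a compact subset of the
open right half-plane, and $\eps$ is small. The proof has four steps.

\medskip\noindent\textbf{Step 1.} \textit{The scalar equation.}
Let $\Phi$ be a bounded solution of \eqref{e1} with right side $-S$. In the equation for
$\psi=e^{-ix\im\si/2}\Phi$, the coefficient of $\psi'$ is real. The real part of the coefficient
of $\psi$ is $\eps(\im\si)^2/(4V)-2\re\si\le-\re\si$. Kato's inequality gives
\[
\eps(|\psi|'/V)'+(g-\eps\re\si/V)|\psi|'-\re\si\,|\psi|\ge-|S| .
\]
For small $c$, a multiple of $\cosh c(x-x_0)$ is a supersolution. Hence the bounded
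solution $\Phi=\CG S$ is unique, it exists by approximation on bounded intervals, and
\begin{equation}\label{G}
|\CG S(x)|\le C\sup_y e^{-c|x-y|}|S(y)| .
\end{equation}
No sign condition on $g$ is needed here. If $\eps=0$ and $g>0$, then \eqref{G} follows from
\begin{equation}\label{G0}
\CG S(x)=\int_x^\infty\exp\Big(-2\si\int_x^y\frac1g\Big)\frac{S(y)}{g(y)}\,dy .
\end{equation}
For $Y=(Z,Q,J)$ and $\Phi=\CG(\si Z+Q)$, put
\[
\bM Y=\big(\si\Phi,\ n(J+\Phi),\ \beta VQ/n\big),\qquad \bT=\pa_x-\bM .
\]
The eigenvalue problem is $\bT Y=0$. Both $\bM$ and $\bM_\si=\pa_\si\bM$ satisfy \eqref{G}.

\medskip\noindent\textbf{Step 2.} \textit{The energy estimate.}
Let
\[
\si_*(V,n)=\|(V'/V)_-\|_{L^\infty}+\tfrac12\|n'/n\|_{L^\infty}.
\]
Suppose either that $\eps>0$ and $(V,n)$ has limits at $\pm\infty$, or that $\eps=0$ and $(V,n)$
is periodic with $g>0$. We claim that, if $\re\si-\si_*$ has a positive lower bound, then $\bT$ is
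invertible and
\begin{equation}\label{green}
|\bT^{-1}(x,y)|\le Ce^{-c|x-y|}.
\end{equation}

As in \cite{MW,VY}, we use the effective velocity, here in the integrated form
$\Psi=Z-\Phi-\eps\Phi'/V$. With $b=a^2/V^2$, the equation $\bT Y=f$ is a special case of
\begin{equation}\label{four}
\begin{aligned}
&\si\Phi-\Phi'-\Psi'-\eps(\Phi'/V)'=f_1,&\qquad&\si\Psi-\Psi'-b\Phi'+Q=f_2,\\
&Q'-n(J+\Phi)=f_3,&&J'-\beta VQ/n=f_4 .
\end{aligned}
\end{equation}
Introduce the positive operators
\[
\CA=\beta V/n-\pa_xn^{-1}\pa_x,\qquad L=b+\CA^{-1}.
\]
The last two equations give $\|Q+\CA^{-1}\Phi'\|\le C\|f\|$ and
$\|(Q,J)\|\le C(\|\Phi\|+\|f\|)$. Write $\CA_x=[\pa_x,\CA]$ and $L_x=[\pa_x,L]$. As quadratic
forms, $\CA_x\ge-2\si_*\CA$, and also $b'\le2\si_*b$. Therefore $L_x\le2\si_*L$. Pair the first
equation with $\Phi$ and the second with $L^{-1}\Psi$. The cross terms cancel, and
\[
\re\si\,\|\Phi\|^2+(\re\si-\si_*)(L^{-1}\Psi,\Psi)+\eps\int\frac{|\Phi'|^2}{V}\,dx
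\le C\|f\|\,\|(\Phi,\Psi)\| .
\]
It follows that
\begin{equation}\label{energy}
\|(\Phi,\Psi,Q,J)\|+\sqrt\eps\,\|\Phi'\|\le C\|f\| .
\end{equation}

Apply \eqref{energy} to constant pairs, for which $\si_*=0$. It shows that the constant coefficient
systems are hyperbolic. By connectedness, their stable subspaces all have the same dimension. So
in the asymptotically constant case our differential system is Fredholm of index zero, and it is
invertible by \eqref{energy}.

In the periodic case, \eqref{energy} excludes imaginary Floquet exponents, which again gives
invertibility. On the orbits of \eqref{inv} we have $|V'|=|E/g|\le C(a)$ and $|n'|\le C(a)$,
because $|E|\le C\sqrt{h_*-\CU(V)}\le C(a)g$. Hence $\si_*\le C_1(a)$ along the linear homotopy to
$(V,n)=(1,1)$. For that pair the exponents solve
\[
(gz^2-2\si z+\si^2)(z^2-\beta)+z^2=0 .
\]
For large $\si$ they are close to $\si/(1\pm a)$ and $\pm\sqrt\beta$. Thus exactly one has
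negative real part, as asserted before \eqref{defF}.

Multiplying the unknowns by $\exp\big(c\sqrt{1+(x-y)^2}\big)$, after truncating this weight,
adds terms to \eqref{four} that are bounded by $Cc$ times the left side of \eqref{energy}. For
small $c$, the estimate therefore holds with this weight. By \eqref{e2}, it then bounds $Y$ in the
weighted space $H^1$. Finally, with $Y_0(x)=e^{-(x-y)}\mathbf 1_{x>y}\,\mathrm{Id}$,
\[
\bT^{-1}(\cdot,y)=Y_0+\bT^{-1}(\bM+1)Y_0 .
\]
Together with \eqref{G}, this proves \eqref{green}.

\medskip\noindent\textbf{Step 3.} \textit{The determinant.}
Now let $(V,n)$ be a profile. By Lemma \ref{lem.prof}(i), we can choose $C_*>C_1+1$ with
$\si_*\le C_*-1$ for all small $\eps$. Let $I$ be the interval of Lemma \ref{lem.prof}(ii). Define a
reference pair that equals $(V,n)$ outside $I$ and is affine on $I$. If $h_0$ is small, this pair
has $\si_*\le\eta/2$. Its operator $\bT_r=\pa_x-\bM_r$ thus satisfies \eqref{green} throughout
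$\Omega$. Put
\[
\bD=\bM-\bM_r,\qquad K=\bT\bT_r^{-1}-1=-\bD\bT_r^{-1}.
\]
Outside $I$, the function $(\CG-\CG_r)S$ solves the homogeneous scalar equation. By the maximum
principle of Step 1, it is bounded by $C\|S\|_{L^\infty}e^{-c\operatorname{dist}(x,I)}$. Combining
this with \eqref{G} and \eqref{green}, we find
\begin{equation}\label{K}
|K(x,y)|\le Ce^{-c|x-y|-c\operatorname{dist}(x,I)},\qquad \|K\|_{HS}^2\le C/\eps .
\end{equation}
The regularized determinant $D(\si)=\det_2(1+K)$ is holomorphic in $\Omega$. It vanishes only where
$1+K$ has a kernel, and $\ln|D|\le\frac12\|K\|_{HS}^2\le C/\eps$; see \cite[Chapter 9]{Si}.

For $\re\si>C_*$, the operator $\widetilde K=(1+K)^{-1}-1=\bD\bT^{-1}$ also satisfies \eqref{K}.
Since $\det_2(1+K)\det_2(1+\widetilde K)=e^{-\Tr K\widetilde K}$, we have $\ln|D|\ge-C/\eps$ there.
Under the hypothesis of the proposition, $C-\eps\ln|D|$ is therefore a positive harmonic function in
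$\Omega$ that is bounded at one point. By Harnack's inequality,
\begin{equation}\label{normal}
\eps\,\pa_\si D/D\quad\text{is locally bounded in $\Omega$, uniformly in $\eps$.}
\end{equation}

For $\re\si>C_*$ we have $\pa_\si D/D=\Tr(\widetilde K\pa_\si K)$, where
\[
\pa_\si K=-\bD_\si\bT_r^{-1}-\bD\bT_r^{-1}\bM_{r,\si}\bT_r^{-1},\qquad
\bT^{-1}-\bT_r^{-1}=\bT_r^{-1}\bD\bT^{-1}=\bT^{-1}\bD\bT_r^{-1}.
\]
Interchanging Hilbert-Schmidt factors in the trace gives
\[
\frac{\pa_\si D}{D}=\int_\R\tr\Big[-\bM_\si(\bT^{-1}-\bT_r^{-1})
+\bM_{r,\si}\bT_r^{-1}\bD\bT_r^{-1}\Big](y,y)\,dy .
\]
The diagonal values are well defined, because $\bM_\si Y$ involves only the continuous functions
$\Phi$ and $\pa_\si\Phi$. The integrand decays exponentially away from $I$. Consequently
\begin{equation}\label{trace}
\frac{\pa_\si D}{D}=-\int_I\varkappa(\si,y)\,dy+\Xi(\si)+O(1),\qquad
\varkappa(\si,y):=\tr\big[\bM_\si\bT^{-1}\big](y,y),
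\end{equation}
where $|\varkappa|\le C$. The function $\Xi$ collects the terms that contain no $\bT^{-1}$. It is
holomorphic in all of $\Omega$, with $|\Xi|\le C/\eps$.

\medskip\noindent\textbf{Step 4.} \textit{Averaging.}
Let $\re\si>C_*$. Suppose that the translates of the profiles about points $y_\eps$ converge
locally uniformly to a periodic orbit. The kernels $\bT^{-1}(y_\eps+\cdot,y_\eps)$ decay uniformly,
and they are uniformly Lipschitz away from the origin. On compact sets $g\ge c$, so \eqref{e1}, read
as a first order equation for $\Phi'$, bounds the corresponding $\Phi'$ and $\pa_\si\Phi'$
uniformly. Every limit of these kernels is a decaying Green function of the periodic problem, and
that Green function is unique. Hence $\varkappa(\si,y_\eps)$ converges to the density
$\varkappa_h$ of the periodic problem.

We next show that
\begin{equation}\label{dens}
\int_0^{\ell}\varkappa_h\,dy=\ell\,\pa_\si z .
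\end{equation}
Let $X=(\Phi,Y)$ be the Floquet solution with exponent $z$ of the $4\times4$ system. Let
$X^*=(\Phi^*,Y^*)$ be the adjoint Floquet solution with $X^*\cdot X=1$. For $x>y$ we have
$\bT^{-1}(x,y)=Y(x)\otimes Y^*(y)$. By \eqref{G0}, $\bM_\si$ only uses values to the right. Thus
$\varkappa_h=Y^*\cdot\bM_\si Y$. Differentiating $\bT Y=0$ shows that
\[
\hat X=\big(\CG(\si\pa_\si Z+\pa_\si Q),\ \pa_\si Y\big)
\]
solves the $4\times4$ system with forcing $(0,\bM_\si Y)$. Hence $(X^*\cdot\hat X)'=\varkappa_h$.
On the other hand, $X^*\cdot\hat X-x\pa_\si z$ is periodic. This proves \eqref{dens}.

Apply Lemma \ref{lem.prof}(iii), and let $h_1\to h_*$, using $|\varkappa|\le C$. We obtain
$\eps\int_I\varkappa\,dy\to\CF(\si)$. By \eqref{normal} and Montel's theorem, a subsequence of
$\eps(\Xi-\pa_\si D/D)$ converges to a holomorphic function in $\Omega$. By \eqref{trace}, this
function equals $\CF$ for $\re\si>C_*$. This completes the proof.
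\end{proof}

\section{Singularity of the averaged exponent}

\begin{proposition}\label{prop2}
If $a$ is small and then $\beta$ is small, there is $\eta\in(0,1)$ such that, for every
$h_0\in(0,1/4)$, the function $\CF$ has no holomorphic extension to $\Omega$.
\end{proposition}

\begin{proof}
In this proof, $o(1)$ denotes a quantity that can be made arbitrarily small by choosing first $a$
and then $\beta$ small. We use the variable $\tau$ with $dx=g\,d\tau$, and we denote the period in
$\tau$ by $\CT$. Lemma \ref{lem.orb} continues the periodic orbits holomorphically to
\[
h=h_*-c_*e^{-\Lambda\om},\qquad \om\in\Sigma=\{\re\om\ge7\pi/3,\ -1\le\im\om\le0\}.
\]
There $\Lambda=\sqrt{2/a}\,(1+o(1))$, and $\CT$ equals $\om$ up to an error $O(e^{-c/\sqrt a})$.

We use two contours $\CC_\pm$. Each starts at $h=0$ and follows real $h$ up to
$\om=5\pi/2\pm1/4$. It then descends vertically to $\im\om=-1$, and runs horizontally to
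$+\infty$. Integrals over $\CC_\pm$ start at $h_0$. The two contours enclose the rectangle
\[
\CQ=\{|\re\om-5\pi/2|\le1/4,\ -1\le\im\om\le0\}.
\]
In the $\si$-plane, let $\CP$ be the path from $C_1+1$ to $1$ along the real axis, followed by the
arc of the unit circle from $1$ to $i$. Put
\[
m=\si^2+1,\qquad \chi=e^{-2\si\CT}.
\]
On $\CP\setminus\{i\}$ the number $m/(2\si)$ is real, and
\begin{equation}\label{path}
0<m/(2\si)\le\re\si,
\end{equation}
with equality on the arc.

\medskip\noindent\textbf{Step 1.} \textit{The dispersion relation.}
On a real or complex orbit, write $\av f=\ell^{-1}\oint f\,dx$ and $\Pi f=f-\av f$. Let $\CI f$ be the
periodic primitive of $\Pi f$ with zero mean. Let $\CR f$ be the periodic solution of
$(2\si-\pa_\tau)\CR f=gf$, that is,
\begin{equation}\label{R}
\CR f(\tau)=\frac1{1-\chi}\int_\tau^{\tau+\CT}e^{-2\si(\tilde\tau-\tau)}fg\,d\tilde\tau .
\end{equation}
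For small $z$, set
\[
\CI_z=(1+z\CI)^{-1}\CI,\qquad \CR_z=(1-z\CR)^{-1}\CR,\qquad \CB=\av{\cdot}+z\CI_z .
\]
For $z\ne0$ we have $\CB=z(\pa_x+z)^{-1}$.

We look for a solution $e^{zx}(\Phi,Z,Q,J)$ of \eqref{e1}--\eqref{e2} with $\eps=0$, with periodic
factors and $\av\Phi=1$. Let $j=\beta/z^2$, $S=\si Z+Q$ and $f=(\pa_x+z)S$. Equation \eqref{e1} says
that $2\si\Phi=S+\CR_zf$. The system is therefore equivalent to
\begin{equation}\label{LS}
f=(\si^2+n)\Phi+nJ,\qquad J=j\,\CB\Big[\frac Vn\,\CB[n(J+\Phi)]\Big],\qquad
\Phi=1+\frac1{2\si}\Pi(\CI_z+\CR_z)f,
\end{equation}
together with the condition $z\av S=\av f$, which reads
\[
\CD:=\av f-2\si z+z\av{\CR_zf}=0 .
\]
We first regard $z$ and $j$ as independent. Note that $n=1+O(\beta)$, and that $\av V=1+O(\beta)$
because $\av{Vn-1}=\av{E'}=0$. At $z=0$, up to $O(\beta)$, we get $J=j/(1-j)$, and the equation
for $\Phi-1$ has the linear part
\[
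\CN=1-\frac m{2\si}\Pi(\CI+\CR)\qquad\text{on functions of zero mean.}
\]
Suppose that $\CR$ and $\CN^{-1}$ are bounded in $L^\infty$, and that $j$ stays in a compact set not
containing $1$. For small $z$ and $\beta$, a Neumann series then solves \eqref{LS}, and
\begin{equation}\label{D1}
\CD=m+\frac j{1-j}+O(|z|+\beta).
\end{equation}
The function $\CD$ is holomorphic in $z,j,\si$. It is also holomorphic in $\om$. Indeed, it is
unchanged by small deformations of the complex orbit, by Cauchy's theorem, and locally the orbit can
be parametrized holomorphically in $\om$.

If $d=|z|+|j|+|m|$ is small, we can say more. From \eqref{LS} we obtain successively
\[
\Phi=1+O(d+\beta),\qquad \CB[n(J+\Phi)]=1+\av J+O(d^2+\beta),
\]
\[
\av J=j+j^2+O(d^3+\beta),\qquad f=m+j+O(d^2+\beta).
\]
Hence
\begin{equation}\label{D2}
\CD=m+j+j^2-2\si z+z(m+j)\av{\CR1}+O(d^3+\beta).
\end{equation}

\medskip\noindent\textbf{Step 2.} \textit{Uniform bounds for $\CR$ and $\CN^{-1}$.}
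We verify these bounds in three situations.

(a) \textit{Real $h\in[0,h_*)$, and $\si\in\CP$ with $\re\si$ bounded below.} Since $0<g<1$, the norm
of $\CR$ in $L^2(dx)$ is at most $1/(2\re\si)$. The operator $\CI$ is skew-adjoint. By \eqref{path},
$\re(\CN\varphi,\varphi)\ge\frac12\|\varphi\|^2$ for $\varphi$ of zero mean. Both $\CI$ and $\CR$ map $L^2$
boundedly into $L^\infty$, so the required bounds follow.

(b) \textit{All $\om\in\Sigma$, at the point $\si_1$ of the arc with $\re\si_1=\eta_1$.} Here $\eta_1$
is a small absolute constant. By Lemma \ref{lem.orb}(i), the exponential in \eqref{R} has modulus at
most $1+o(1)$. Also $\oint|dx|=2\pi+o(1)$ and $\ell=2\pi+o(1)$. In $L^\infty$ we thus have
$\|\Pi\|\le2+o(1)$, $\|\CI\|\le C$, and
\[
\|1-\CN\|\le C\eta_1+\frac{4\pi\eta_1}{1-e^{-14\pi\eta_1/3}}+o(1).
\]
The first two terms on the right tend to $6/7$ as $\eta_1\to0$. So $\CN$ is uniformly invertible.

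(c) \textit{On $\CC_\pm\cup\CQ$, for $\si$ near $i$ with $\re\si\ge0$.} In $\CQ$ and on the horizontal
rays, $|1-\chi|$ has an absolute positive lower bound for $|\si-i|\le2\eta_1$. Thus $\|\CR\|\le C$
and $\|1-\CN\|\le C\eta_1\le1/2$. On the real parts of the contours, $2\pi<\CT<3\pi$ by Lemma
\ref{lem.orb}(iii). There the same conclusion holds in a smaller neighborhood of $i$, which depends
on $a$. Together with (a), this covers the whole arc from $\si_1$ to $i$.

The bounds in (a) and (b) persist for nearby $\si$. From now on, the constants in \eqref{D1} and
\eqref{D2} may depend on $a$. They are uniform in $h$ and $\om$.

\medskip\noindent\textbf{Step 3.} \textit{Continuation of the exponent.}
Let $\si\in\CP$ stay away from $i$, and let $\beta$ be small. By \eqref{D1} and Rouch\'e's theorem,
$\CD=0$ has a simple root with $j$ close to $m/\si^2$ and
\[
z=-\sqrt{\beta\si^2/m}\,\big(1+O(\sqrt\beta)\big),\qquad \re z<0 .
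\]
Near $\si=C_1+1$, this is the exponent in \eqref{defF}. Therefore
\[
F(\si)=\int_{h_0}^{h_*}z(\si,h)\frac{\ell(h)}{r(h)}\,dh
\]
is a primitive of $\CF$ that continues holomorphically along $\CP$ up to $\si_1$. By Lemma
\ref{lem.orb}(ii),
\begin{equation}\label{weight}
\frac\ell r\,dh=w_*\,e^{-\Lambda\om}(1+o(1))\,d\om\quad\text{in }\Sigma,\qquad w_*>0 .
\end{equation}
By (b) and Cauchy's theorem, near $\si_1$ we may replace the real interval by either of the contours
$\CC_\pm$. We continue both integrals further, using (c).

Set
\[
\vr=\beta^{1/3},\qquad z=\vr k,\qquad j=\vr/k^2,\qquad m=\vr\zeta .
\]
On the part of the arc where $m$ is small and $|\zeta|$ is large, \eqref{D2} gives
$\CD=m+j+O(d^2+|z|+\beta)$. Rouch\'e's theorem on the circle $|j+m|=|m|/2$ continues the simple root.
For bounded $\zeta$, \eqref{D2} becomes
\begin{equation}\label{D3}
\CD/\vr=\zeta+k^{-2}-2ik+\vr\big[\,i\zeta k+k^{-4}+k(\zeta+k^{-2})\av{\CR1}\big]+O(\vr^2),
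\end{equation}
uniformly for $k$ in compact sets not containing $0$.

The equation $\zeta+k^{-2}-2ik=0$ has no imaginary root when $\im\zeta>0$. Letting $\zeta\to i\infty$
shows that it then has exactly one root with $\re k<0$. This is our root, and it continues through compact
subsets of $\im\zeta>0$. Since
\[
k^{-2}-2ik=-3+3(k+i)^2+O(|k+i|^3),
\]
this root tends to the double root $-i$ as $\zeta\to3$. For $\zeta$ near $3$, the Weierstrass
preparation theorem writes the two roots of $\CD$ near $-i$ as $k_c\pm\sqrt\Delta$. The functions
$k_c$ and $\Delta$ are holomorphic in $\si$ and $\om$, and
\[
\Delta=-(\zeta-3)/3+O(|\zeta-3|^2+\vr).
\]
Put $\zeta=3+\vr(\delta-4)$. Then $\re\si>0$ corresponds to $\im\delta>0$. By the last formula, we can
continue the root to any fixed $\delta$ with $\im\delta$ sufficiently large. For bounded $\delta$, the
bracket in \eqref{D3} equals $4-2i\av{\CR1}$ at $(k,\zeta)=(-i,3)$. Hence
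\begin{equation}\label{Delta}
z=\vr\big(k_c\pm\sqrt\Delta\big),\qquad \Delta=\frac\vr3\big(\CV-\delta\big)+O(\vr^{3/2}),\qquad
\CV:=2i\av{\CR1}.
\end{equation}

\medskip\noindent\textbf{Step 4.} \textit{The two continuations differ.}
Center a period at the maximum of $V$, so that $g$ is even in $\tau$. By \eqref{R},
\[
\ell\av{\CR1}=\iint_{\tau<\tilde\tau}e^{-2\si(\tilde\tau-\tau)}g(\tau)g(\tilde\tau)\,d\tau\,d\tilde\tau
+\frac{\chi}{1-\chi}\Big(\int ge^{2\si\tau}d\tau\Big)^2,
\]
where the integrals are over that period. For $\si=i$ and a real orbit, the real part of the first
term is $G^2/2$, with $G=\int g\cos2\tau\,d\tau$. So
\begin{equation}\label{V1}
\CV=B+A\,i\frac{1+\chi}{1-\chi}=B+A\cot\CT,\qquad B\in\R,\quad A=G^2/\ell .
\end{equation}
In particular, for fixed $a$ and bounded $\delta$, we have $\im\CV\to0$ as $\beta\to0$, uniformly on the
real parts of $\CC_\pm$.

Let $A_*$ and $B_*$ be the values of $A$ and $B$ on the homoclinic loop $h=h_*$ at $\beta=0$. By Lemma
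\ref{lem.orb}(iv),
\[
A_*=2\pi a^4(1+o(1))>0 .
\]
The errors in Lemma \ref{lem.orb}(i) are exponentially small in $1/\sqrt a$, and $g$ decays
exponentially in $|\tau|$. Hence, in $\CQ$ and on the horizontal rays,
\begin{equation}\label{V2}
\CV=B_*+A_*\Big(i\frac{1+\chi}{1-\chi}+o(1)\Big).
\end{equation}
Here $\chi=e^{-2i\om}+o(1)$ in $\CQ$, and $|\chi|\le e^{-2}+o(1)$ on the rays.

Parametrize the half-plane $\im\delta>0$ by
\[
\delta=B_*+iA_*\frac{1+\nu}{1-\nu},\qquad |\nu|<1 .
\]
Up to errors $o(1)$ in the $\nu$-plane, the values of $\CV$ on $\CC_\pm$ lie in the union of three
sets: the unit circle, the radius of argument $\pi\mp1/2$, and the disc $|\nu|\le e^{-2}$. Start with
real $\nu$ close to $1$, and move along the real axis to $e^{-1}$. Then go to $-e^{-1}$ along a
semicircle centered at $0$. Use the lower semicircle for $\CC_+$ and the upper one for $\CC_-$. By
\eqref{Delta}, $\Delta$ does not vanish on the respective contour during this process. We obtain
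two holomorphic continuations $F_\pm$ of $F$, along paths in $\re\si>0$, to the same point
$\si_0$. Choose $\eta>0$ so that both paths lie in $\Omega$. This choice does not depend on $h_0$.

It remains to show that $F_+(\si_0)\ne F_-(\si_0)$. At $\si_0$, \eqref{Delta} and \eqref{V2} give
\[
\hat\Delta(\om):=\frac{3\Delta}{\vr A_*}=\cot\om-\cot\om_0+o(1)\quad\text{in }\CQ,\qquad
\om_0=\frac{5\pi}2-\frac i2 .
\]
So $\hat\Delta$ has exactly one zero $\om_1=\om_0+o(1)$ in $\CQ$. This zero is simple, and
$|\pa_\om\hat\Delta(\om_1)|$ lies between two absolute positive constants.

On the common real part of the contours, the two determinations of $z$ agree. Indeed, there $\Delta\ne0$
on the whole disc $|\nu|\le e^{-1}$. Each determination is continuous along its contour, and the
contours pass on opposite sides of $\om_1$. They therefore reach the lower right corner $\om_2$ of
$\CQ$ with opposite signs of $\sqrt\Delta$. The term $k_c$ contributes equally to both integrals. By
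Cauchy's theorem and \eqref{weight},
\[
F_+(\si_0)-F_-(\si_0)=\pm2\vr\sqrt{\frac{\vr A_*}3}\;w_*
\Big(\int_{\om_1}^{\om_2}+\int_{\om_2}^{\om_2+\infty}\Big)\sqrt{\hat\Delta}\;e^{-\Lambda\om}(1+o(1))\,d\om,
\]
where the first integral is taken along a segment. We have $\re(\om_2-\om_1)\ge1/5$, the function
$\hat\Delta$ is bounded on the ray, and $\Lambda\to\infty$ as $a\to0$. By Laplace's method, the sum of
the two integrals equals
\[
\pm\frac{\sqrt\pi}2\sqrt{\pa_\om\hat\Delta(\om_1)}\;\Lambda^{-3/2}e^{-\Lambda\om_1}(1+o(1))\ne0 .
\]

If $\CF$ extended holomorphically to the simply connected set $\Omega$, so would $F$, and the two
continuations would agree. This proves the proposition.
\end{proof}

\section{Spectral and nonlinear instability}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $a$, $\beta$ and $\eta$ by Proposition \ref{prop2}. Profiles exist by Lemma \ref{lem.prof}. If
profiles without eigenvalues in $\Omega$ existed for arbitrarily small $\eps$, Proposition
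\ref{prop1} would contradict Proposition \ref{prop2}. This proves (i).

For (ii), fix $\eps$ and a profile. In the moving frame, let
\[
w_1=v-V,\qquad w_2=u-U-\eps\big(\ln(v/V)\big)'.
\]
Since $\CA:H^{l+2}\to H^l$ is invertible, the implicit function theorem determines $q$ as a smooth
function of small $w_1$. System \eqref{scaled} becomes
\[
w_t=\CL w+\big(N_1(w_1)'',\,N_2(w_1)'\big),\qquad
\CL w=\big(w_1'+w_2'+\eps(w_1/V)'',\ w_2'+(Lw_1)'\big).
\]
The terms $N_i$ vanish to second order at $0$. For $l\ge1$ and $w_1$ small in $H^l$, they satisfy
\[
\|N_i(w_1)\|_{H^{l+1}}\le C\|w_1\|_{H^l}\|w_1\|_{H^{l+1}},
\]
as well as the corresponding estimate for differences.

Let $(\si-\CL)w=f$ with $\re\si\ge\eta$. Pair the two equations with $-(bw_1')'$ and $-w_2''$. The
cross terms of highest order cancel, and $(\CA^{-1}w_1)'$ is of lower order. Differentiating the
equations and interpolating, we obtain for every $l\ge1$
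\begin{equation}\label{damp}
\|w_1\|_{H^{l+1}}+\|w_2\|_{H^l}\le C\big(\|w\|+\|f_1\|_{H^{l-1}}+\|f_2\|_{H^l}\big).
\end{equation}
By the equation, $|\si|\,\|w\|$ is also bounded by the right side. So the term $\|w\|$ can be dropped
for large $|\si|$. As in Step 2 of Section 2, $\si-\CL$ is Fredholm of index zero for $\re\si>0$. Thus
the spectrum in $\re\si\ge\eta$ consists of finitely many eigenvalues. Let $\si_0$ be one with
maximal real part $\gamma_0>\eta$, and let $\varphi$ be an eigenfunction. It is smooth and decays
exponentially, and $\int\varphi_1\,dx=0$. We may assume $\re\varphi_1\ne0$.

On the line $\re\si=3\gamma_0/2$, estimate \eqref{damp} holds uniformly without the term $\|w\|$. Take
$l=N+1$. Let $\mathcal X$ be the space of $w$ on $(-\infty,0]$ for which $e^{-3\gamma_0t/2}w$ belongs to
\[
L^2_t(H^{l+1}\times H^l)\cap H^1_t(H^{l-1}\times H^{l-1}).
\]
Extend forcing terms by zero to $t>0$. By Plancherel's theorem, $\pa_t-\CL$ has a bounded right inverse
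from the space $L^2_t(H^{l-1}\times H^l)$, with the same weight, to $\mathcal X$. The norm of
$\mathcal X$ controls the weighted norm of $w$ in $C_t(H^l\times H^{l-1})$. Since
$2\gamma_0>3\gamma_0/2$, the contraction principle gives, for small $\delta>0$, a solution
\[
w=\delta\re(e^{\si_0t}\varphi)+\tilde w,\qquad \|\tilde w\|_{\mathcal X}\le C\delta^2 .
\]
This solution has the required decay as $t\to-\infty$. The function $\re\varphi_1$ is nonzero and has zero
integral, so it is not a multiple of $V'$. Hence
$\inf_y\|v(\cdot,0)-V(\cdot+y)\|_{L^\infty}\ge c\delta$ for small $\delta$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\alpha=\gamma-1$ and $\tilde\kappa=\hat\kappa/\beta$, and normalize $\theta_-=1$. After the scaling
of Section 1.2, the pressure is $a^2\theta/v$, and
\[
\theta_t+\alpha\theta u_x/v=\alpha\eps u_x^2/(a^2v)+\tilde\kappa(\theta_x/v)_x .
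\]
Put $\CH_1=\beta^{-1}\ln(1+\beta\CH)$. The profile equations are $q'=E$, $E'=Vn-1$ and
\begin{equation}\label{heat}
\eps\frac{V'}V=q_0(V)-q-\frac{a^2(\theta-1)}V,\qquad
\tilde\kappa\frac{\theta'}V=1-\theta-\alpha\Big(\ln V+\frac{\CH_1}{a^2}\Big).
\end{equation}
At $\alpha=0$, bounded orbits have $\theta\equiv1$, and the equilibria $(Y_\pm,1)$ are hyperbolic. They
persist for small $\alpha$, and they define the Lax shock in the statement. For $\alpha>0$, the
function
\[
\mathcal M=-\frac{a^2}\alpha\Big(\ln\theta+\alpha\ln V+\frac{\tilde\kappa\theta'}{V\theta}\Big)
\quad\text{satisfies}\quad
\mathcal M'=\frac{\eps V'^2}{V\theta}+\frac{a^2\tilde\kappa\,\theta'^2}{\alpha V\theta^2}\ge0 .
\]
Whenever $\theta=1+O(\alpha)$ and the other variables stay in a compact set, \eqref{heat} gives
$\mathcal M=\CH_1+O(\alpha)$.

The argument for Lemma \ref{lem.prof} gives, at $\alpha=0$, an isolating neighborhood of trivial Conley
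index that contains all bounded orbits. It remains isolating for small $\alpha$. It then contains exactly
two equilibria, both hyperbolic, and the flow is gradient-like. So there is a connecting orbit. Its direction
is that of a profile, because $\CH(Y_-)<\CH(Y_+)$.

All profiles obey bounds that are uniform in $\alpha$. As in Lemma \ref{lem.prof}, $1+\beta q>0$, and
evaluating \eqref{heat} at a maximum of $V$ gives $V\le C$. At a minimum of $\theta$, the monotonicity of
$\mathcal M$ bounds $\theta V^\alpha$ from below. Hence $\theta\ge c$, and then $V\ge c$. The bounds on
$q$ and $E$ follow as in that lemma. Evaluating \eqref{heat} at the extrema of $\theta$ gives
$\theta=1+O(\alpha)$.

Take any sequence of profiles with $\alpha\to0$, translated so that $\mathcal M(0)$ is the mean of its
end values. A subsequence converges locally to an isothermal profile. The convergence is uniform on
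$\R$, with all derivatives. Indeed, by the monotonicity of $\mathcal M$, any limit of translates about
points tending to $\pm\infty$ has $\CH\equiv\CH(Y_\pm)$, and so equals $Y_\pm$.

The linearized operators therefore converge in norm as maps from $(H^2)^3$ to $H^1\times L^2\times L^2$.
The limit is triangular. One diagonal block is the isothermal operator. The other is the dissipative
operator $\pa_x+\tilde\kappa\pa_xV^{-1}\pa_x$. By Theorem \ref{thm1} and its proof, the limit has an isolated
eigenvalue of finite multiplicity with $\re\si>\eta$. Such an eigenvalue persists under these
perturbations \cite[Chapter IV, \S3]{Ka}. As the sequence was arbitrary, the theorem follows.
\end{proof}

\section{Appendix}

The first lemma describes the profiles for small viscosity.

\begin{lemma}\label{lem.prof}
Fix small $a$ and $\beta$. A profile exists for every $\eps>0$. For small $\eps$, every profile has the
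following properties.
\begin{itemize}
\item[(i)] $C^{-1}\le V,n\le C$, $|q|+|E|+|n'|+|\eps V'|\le C$, and $V'\ge-C$.
\item[(ii)] Given a small $h_0>0$, there is for small $\eps$ an interval $I=[x_-,x_+]$ with
$\CH(x_-)=h_0$ and with length of order $1/\eps$. Outside $I$ we have $|V'|+|n'|\le C\sqrt{h_0}$,
with $C$ independent of $h_0$.
\item[(iii)] Let $h_0<h_1<h_*$, with $h_1$ near $h_*$. On the part of $I$ where $\CH\le h_1$, the pair
$(V,E)$ solves \eqref{inv} up to $O(\eps)$ and stays near the periodic orbits. A revolution at
level $h$ raises $\CH$ by $\eps(r(h)+o(1))$. The rest of $I$ has length at most
$C(h_*-h_1)/\eps+o(1/\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Existence and (i).} Replace the constant $1+a^2$ in $q_0$ by any $C_2\le1+a^2$. Consider a
compact invariant set of \eqref{prof} in $\{V>0,\ 1+\beta q>0\}$. Evaluating $q''=Vn-1$ at the extrema
of $q$ gives
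\[
1/\max V\le1+\beta q\le1/\min V .
\]
The same argument shows that the closure of a profile is such a set. At the extrema of $V$ we have
$V+a^2/V=C_2-q\le C_2+1/\beta$. At the extrema of $E$ we have $\beta VE^2\le2$. So all these invariant sets lie in one compact subset
of the domain, independently of $\eps$ and $C_2$. For $C_2=1+a^2$, a maximum of $V$ satisfies
$V+v_+/V\le1+v_+$, so that $V\le v_+$.

By \eqref{lyap}, the flow is gradient-like. Its equilibria solve $V+v_+/V=C_2+1/\beta$. There are none
if $C_2$ is sufficiently negative. For $C_2=1+a^2$ they are $Y_\pm$, with characteristic equations
\[
(\eps z/V+g)(z^2-\beta V)+1/V=0 .
\]
These equations have no imaginary root. We use two standard facts \cite[Chapters 22 and 23]{Sm}: the Conley
index is invariant under continuation, and the index of a set of two hyperbolic equilibria is a wedge of
two spheres, which is not the index of the empty set. Hence there is a connecting orbit. It runs from
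$Y_-$ to $Y_+$, because $\CH(Y_-)<\CH(Y_+)$.

The function $P=V'/V$ satisfies
\begin{equation}\label{P}
\eps P'+gVP=-E,\qquad \eps P''+gVP'+(1+a^2/V^2)VP^2=-E' .
\end{equation}
At a negative minimum of $P$, the second equation gives $VP^2\le|E'|$. The other bounds in (i) are now
immediate.

\textit{The levels $\CH\le h_1$.} Start from $x=-\infty$. As long as $g\ge c$, \eqref{P} gives
$|P|\le C\sup|E|$, and then $P=-E/(gV)+O(\eps)$. In particular $q=q_0(V)+O(\eps)$, and
$\CH=\frac12e^{\beta W}E^2+\CU(V)+O(\eps)$. So the orbit cannot leave the well of $\CU$ while
$\CH\le h_1$. Together with \eqref{lyap}, this proves the assertions in (iii) about these levels. It
also proves the bound in (ii) for $x\le x_-$.

\textit{The levels near $h_*$.} If $\int_{x-1}^{x+1}V'^2$ tends to zero along a sequence, then locally $V$
tends to a constant. By \eqref{prof}, $(V,q,E)(x)$ then approaches an equilibrium. Near the level $h_*$
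there is no equilibrium. So $\CH$ gains at least $c\eps$ on each interval of length $2$. For $h_2>h_*$
close to $h_*$, the set $\{h_1\le\CH\le h_2\}$ thus has length at most $C(h_2-h_1)/\eps+C$.

\textit{The levels $\CH\ge h_2$.} We claim that for each $\delta>0$ there are $L_\delta,c_\delta>0$ with
the following property for small $\eps$. If $\CH(x)\ge h_2$ and $|(V,q,E)(x)-Y_+|\ge\delta$, then $\CH$
gains at least $c_\delta$ on $[x-L_\delta,x+L_\delta]$.

Otherwise there are translates of profiles, with $\eps\to0$, for which the gain tends to zero on every
bounded interval. Along a subsequence, $(q,E)$ converges locally uniformly, and $V$ converges almost
everywhere because $V'\ge-C$. By \eqref{lyap}, $\eps V'\to0$ in $L^2_{loc}$. The limit thus has
$q=q_0(V)$ and $\CH\equiv h\geq h_2$.

For given $(q,E)$, the function $\CH$ is strictly increasing in $V$ between the two roots of $q_0(V)=q$.
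So the limit $V$ is a continuous function of $(q,E)$. By the bound $V'\ge-C$, the convergence of $V$ is
then locally uniform. If $V=a$ somewhere, then $q$ is maximal there, so $E=0$ and $h=h_*$, which is false.
Hence the limit is a smooth solution of \eqref{inv}.

By \eqref{pot}, the equation $\CU(V)=h$ has only one root in $(0,v_+]$. On a component of $\{E\ne0\}$,
the function $V$ is strictly monotone, and $E\to0$ at both ends. So $V$ tends to that root at both ends, which
is impossible. Therefore $E\equiv0$ and the limit is $Y_+$. This contradiction proves the claim.

Take $\delta=\sqrt{h_0}$. Choose $\delta'>0$ so small that $\CH>\CH(Y_+)-c_\delta$ within distance
$\delta'$ of $Y_+$. Apply the claim with $\delta'$. Since $\CH$ is bounded, the orbit comes within
$\delta'$ of $Y_+$ at a point $x'$ that lies at most $O(1)$ beyond the level $h_2$. Now apply the claim
with $\delta$. The orbit stays within $\delta$ of $Y_+$ for $x\ge x'+L_\delta$. Put
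$x_+=x'+L_\delta+1$. Then \eqref{P} gives the bound in (ii) for $x\ge x_+$. Since $h_2>h_*$ was
arbitrary, (iii) follows.
\end{proof}

The second lemma concerns the periodic orbits near the level $h_*$. In the variable $\tau$, system
\eqref{inv} reads
\[
V_\tau=-E,\qquad E_\tau=g(Vn-1).
\]
The point $(a,0)$ is a saddle, and the level $h_*$ contains a homoclinic loop. We put $\tau=0$ at the
maximum of $V$. An error is called \emph{negligible} if it is $O(e^{-c/\sqrt a})$.

\begin{lemma}\label{lem.orb}
Let $a$ be small and $0\le\beta\le\beta_0(a)$. There are $\Lambda=\sqrt{2/a}\,(1+o(1))$ and $c_*>0$ such
that the following statements hold with $h=h_*-c_*e^{-\Lambda\om}$.
\begin{itemize}
\item[(i)] The periodic orbits continue holomorphically to $\om\in\Sigma$ as closed curves in complex
time. Up to negligible errors, uniformly in $\om$, such a curve consists of two parts. The first is the real
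homoclinic loop with its two ends cut off. The second is a segment on which $\tau$ changes by $i\im\om$
and $x$ is constant. The errors are measured uniformly for $(V,E)$, and in total variation for $dx$ and
$d\tau$. Moreover, $\CT-\om$ is negligible, and $g$ decays exponentially in $|\re\tau|$, uniformly in
$\om$ and $\beta$.
\item[(ii)] The functions $\ell$ and $r$ are holomorphic in $\Sigma$. They differ negligibly from their
homoclinic values $\ell_*=2\pi+o(1)$ and $r_*\ge c$.
\item[(iii)] $2\pi<\CT<3\pi$ for all real $h$ from $0$ up to the level $\om=5\pi/2+1/4$.
\item[(iv)] For $\beta=0$, on the homoclinic loop,
$\displaystyle G=\int_\R g\cos2\tau\,d\tau=-2\pi a^2(1+o(1))$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{The homoclinic loop for $\beta=0$.} Here $X=V-1$ satisfies
\begin{equation}\label{X}
X_{\tau\tau}+gX=0,\qquad \tfrac12X_\tau^2+\tfrac12X^2-a^2(\ln V+1/V-1)=h .
\end{equation}
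On the loop, $X(0)=1+O(a)$, and $|X_{\tau\tau}+X|\le Ca$ while $V\ge\sqrt a$. So
$V=1+\cos\tau+O(a)$ up to the time $\tau_1=\pi-O(a^{1/4})$ at which $V=\sqrt a$. After that time,
\[
\frac{E^2}2=\int_a^V(1-v)\Big(1-\frac{a^2}{v^2}\Big)dv\ge(1-\sqrt a)\frac{(V-a)^2}V .
\]
Changing variables from $\tau$ to $V$, we find
\[
\int_{\tau_1}^\infty g\,d\tau\le Ca^{1/4},\qquad
\int_{\tau_1}^\infty\ln\frac Va\,d\tau\le Ca^{1/4}\ln\frac1a .
\]
In particular $\ell_*=2\pi+o(1)$. A direct computation from \eqref{X} shows that $f=X^2-(1-a)^2$ satisfies
\[
f_{\tau\tau}+4f=4a^2\ln(V/a)-2g .
\]
Since $f$ decays exponentially, integration against $\cos2\tau$ gives
\[
G=2a^2\int_\R\ln\frac Va\,\cos2\tau\,d\tau
=2a^2\Big(\int_{-\pi}^\pi\ln(1+\cos\tau)\cos2\tau\,d\tau+o(1)\Big).
\]
Here we used $\sin2\tau_1\,\ln a\to0$. The last integral equals $-\pi$. This proves (iv).

\textit{The passage near the saddle.} Near $V=a$, write $h_*-\CU(V)=\xi^2/2$, where $\xi$ has the sign
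of $V-a$. By \eqref{pot}, the map from $\xi/\sqrt a$ to $V/a$ is biholomorphic on a fixed disc, uniformly
in $a$ and $\beta$. Fix $\xi_0=c\sqrt a$ with $c$ small. For $h=h_*-2\xi_0^2e^{-\Theta}$ and
$0\le\vartheta\le\Theta$, the orbit is given by
\[
\xi=\xi_0(e^{-\vartheta}+e^{\vartheta-\Theta}),\qquad
e^{\beta W/2}E=\xi_0(e^{-\vartheta}-e^{\vartheta-\Theta}),
\]
\[
d\tau=e^{\beta W/2}\frac{dV}{d\xi}\,d\vartheta=\frac{1+O(\xi/\sqrt a)}\Lambda\,d\vartheta .
\]
The last formula defines $\Lambda$.

The remaining arc lies in $\xi\ge\xi_0$. For small $e^{-\Theta}$, it has one simple turning point near $V=2$, and away from
that point $|E|$ is bounded below by a power of $a$. Writing this arc by quadratures in $V$, we see that it is
holomorphic in $e^{-\Theta}$ on a disc of radius $a^M$, with bounds $a^{-M}$, for some fixed $M$.

For complex $\Theta$, let $\vartheta$ run from $0$ to $\frac12\re\Theta$, then vertically by $i\im\Theta$,
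and then horizontally to $\Theta$. On the vertical piece, $|\xi|\le2\xi_0e^{-\re\Theta/2}$. On the
horizontal pieces, $\xi$ differs from its homoclinic value by at most $\xi_0e^{-\re\Theta/2}$. So the
description in (i) holds with errors $O(a^{-M}|\Theta|e^{-\re\Theta/2})$, after increasing $M$. With the
same error,
\[
\CT=\CT_*+\Theta/\Lambda,\qquad \CT_*\in\R .
\]

For $\beta=0$, consider the part of a real orbit where $V\le\sqrt a$ and $\xi\geq\xi_0$. There
$V_{\tau\tau}\ge c$, so the orbit spends a time $O(a^{1/4})$ in that part. Hence
$\CT_*=2\tau_1+o(1)=2\pi+o(1)$, and this persists for small $\beta$. Set $\om=\CT_*+\Theta/\Lambda$. In
$\Sigma$ we have $\re\Theta\ge\Lambda$ and $|\im\Theta|\le\Lambda$, so the errors above are negligible. This
proves (i), and the statement on $\ell$ in (ii).

For $r=(1+\beta h)\oint E^2(gV)^{-1}d\tau$, note that $1/g$ has a simple pole at $\xi=0$. In the passage, the
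integrand is $\xi^2-4\xi_0^2e^{-\Theta}$ times the sum of a holomorphic function of $\xi$ and a constant
multiple of $1/\xi$. The only singular contribution is a multiple of
\[
\xi_0e^{-\Theta}\int_0^\Theta\frac{d\vartheta}\xi=e^{-\Theta/2}\Big(\frac\pi2-2\arctan e^{-\Theta/2}\Big).
\]
This is holomorphic and negligible in $\Sigma$. The bound $r_*\ge c$ comes from the part of the loop near
$V=1$. This proves (ii).

\textit{The real periods.} By compactness, it suffices to prove (iii) for $\beta=0$. Since $g<1$, Sturm
comparison in \eqref{X} gives $\CT>2\pi$. At $h=0$ the period is $2\pi/\sqrt{1-a^2}>2\pi$. Where
$V\ge\sqrt a$ we have $g\ge1-a$, so the orbit spends at most $2\pi/\sqrt{1-a}$ there. Adding the times found
above gives $\CT\le2\pi+o(1)$ for the orbits without a passage, and $\CT\le2\pi+\Theta/\Lambda+o(1)$ for the
others. In the stated range, this is at most $5\pi/2+1/4+o(1)<3\pi$. This proves (iii).
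\end{proof}

\end{document}
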